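\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{\large Existence of Clustered Analogy-Based Expectation Equilibria\\ with Infinitely Many Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jehiel and Weber (2025) prove that a globally clustered distributional analogy-based expectation equilibrium exists when there are finitely many games and actions. We determine the probability spaces of games to which their theorem extends. Existence holds in every environment, with compact action spaces and any strictly convex measure of dispersion, if and only if the atomless part of the space is null or saturated. On every other space, the unit interval included, it fails in an environment with finitely many actions and the squared Euclidean distance. A payoff-irrelevant public signal always restores existence. Applications concern games with linear best-replies and the number of partitions that equilibrium requires.

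\noindent\textbf{Keywords}: Analogy-based Expectation Equilibrium, K-means clustering, saturated probability spaces.\newline
\textbf{JEL Classification Numbers:} C62, C72, D90
\end{abstract}

\section{Introduction}

A player who faces many games can hardly keep a separate forecast of her opponent for each. In the analogy-based expectation equilibrium of Jehiel (2005), she sorts the games into a few classes and responds to the opponent's average behavior in each class. Jehiel and Weber (2025) make the classes endogenous by asking that they minimize the prediction error, as in K-means clustering. Since the classes affect the behavior being classified, a steady state may require different subjects to use different partitions. Their main theorem says that such a steady state, a clustered distributional analogy-based expectation equilibrium (CD-ABEE), exists when games and actions are finite in number.

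The case for coarse reasoning is strongest when there are very many games, and two of the three applications in Jehiel and Weber (2025) have a continuum of them. As they point out, their theorem does not apply there. One would expect finiteness to be a mere convenience, at least when actions are finite and subjects may randomize as they please.

We show that this expectation is wrong. There is an environment with games indexed by $[0,1]$, finitely many actions and bounded payoffs in which no globally clustered equilibrium exists for the squared Euclidean distance. Apart from the number of games, it satisfies every assumption of the finite theorem.

We also find exactly what must replace finiteness. Existence is guaranteed on a probability space of games if and only if no part of it is a copy of the Lebesgue interval. This covers all countable sets of games, all saturated spaces, and their mixtures. On these spaces, actions may range over compact sets and dispersion may be measured by any continuous strictly convex function. On an arbitrary space, the same conclusion holds once each game comes with a public signal that does not affect payoffs.

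The difficulty is that clustering depends on the distribution of behavior across games. An opponent who plays one way in half of the games and another way in the other half produces different data from one who plays the average everywhere. Equilibrium may therefore require almost identical games to be played in two different ways, in fixed proportions and at every scale. Randomization by subjects is no substitute, because it is averaged out of the data.

Section 2 presents the framework and the main results. Section 3 shows that equilibria exist in the linear environments of Jehiel and Weber, and that the number of partitions needed in finite environments is unbounded. Section 4 concludes. Proofs are in the Appendix.

\subsection{Related Literature}

The closest result is Theorem 1 of Jehiel and Weber (2025), whose fixed point argument we use for finite approximations. Spiegler (2025) studies a related concept in a dynamic game with finitely many contingencies, where partitions carry a complexity cost. We know of no earlier general existence or nonexistence theorem for CD-ABEE with infinitely many games.

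Our characterization parallels the theory of games with a continuum of players. There, pure equilibria exist when actions are finite (Schmeidler, 1973) and equilibrium distributions exist when they are compact (Mas-Colell, 1984). With a continuum of actions, pure equilibria can fail to exist on the Lebesgue interval (Rath, Sun and Yamashige, 1995; Khan, Rath and Sun, 1997). Keisler and Sun (2009) show that saturation, a notion due to Hoover and Keisler (1984), is necessary and sufficient; see also He and Sun (2013). We borrow from this literature the passage through distributions, and the device of a response that oscillates ever faster as play approaches a distribution that cannot be attained. Those examples write the oscillation into payoffs over a continuum of actions. With finitely many actions this is impossible, and our main task is to make clustering generate it. The use of a public signal to restore existence is familiar from Harris, Reny and Robson (1995).

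\section{Theoretical setup}

\subsection{Strategic environment}

Games are drawn from a complete probability space $(\Omega,\mathcal F,p)$. There are two players, and $j$ denotes the opponent of $i$. The possible behaviors of player $i$ form a nonempty compact convex subset $X_i$ of a separable Hilbert space. Her payoff $u_i(x_i,x_j,\omega)$ is measurable in $\omega$, continuous in $(x_i,x_j)$ and quasi-concave in $x_i$. We write $BR_i(\omega,b)$ for her set of best-responses to the belief $b\in X_j$.

In a \emph{finite-action environment}, $X_i=\Delta A_i$ for a finite set $A_i$, and $u_i$ is expected utility. The framework also covers mixed strategies on a compact metric action space with continuous payoffs,\footnote{Embed $\Delta A_i$ in $\ell^2$ by $x\mapsto(2^{-n}\int f_n\,dx)_n$, where $(f_n)$ is dense in the unit ball of $C(A_i)$.} and models in which behavior is identified with a mean action in an interval.

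\subsection{Clustering}

Player $i$ is endowed with an integer $K_i\geq1$ and a continuous strictly convex function $h_i$ on $X_j$. An analogy partition for her is a measurable partition of $\Omega$ into at most $K_i$ classes, null classes being ignored. Given the opponent's behavior $x_j:\Omega\to X_j$, her belief in class $\alpha$ is $\beta(\alpha)=E[x_j\mid\alpha]$.

\begin{definition}
An analogy partition is globally clustered with respect to $x_j$ if it minimizes, among all analogy partitions, the prediction error
\begin{equation}\label{err}
\int h_i(x_j)\,dp-\sum_\alpha p(\alpha)\,h_i(\beta(\alpha)).
\end{equation}
\end{definition}

For $h_i=\Vert\cdot\Vert^2$, (\ref{err}) is the mean squared Euclidean distance between behavior and belief. For the negative entropy on a finite simplex, it is the mean Kullback-Leibler divergence. These are the two criteria of Jehiel and Weber (2025), and other Bregman divergences take the same form (Banerjee et al., 2005).\footnote{Requiring exactly $K_i$ non-null classes, when that is feasible, changes nothing. If an optimal partition has fewer, behavior is constant on each class, and classes can be subdivided without changing beliefs.}

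\subsection{Clustered distributional analogy-based expectation equilibrium}

The subjects in role $i$ form a probability space $(\mathcal T_i,\lambda_i)$, which is chosen as part of the equilibrium. Subject $t$ assigns game $\omega$ to the class $k_i(t,\omega)\in\{1,\dots,K_i\}$ and plays $\sigma_i(t,\omega)\in X_i$. Both maps are jointly measurable. Aggregate behavior is
\[
x_i(\omega)=\int\sigma_i(t,\omega)\,d\lambda_i(t).
\]

\begin{definition}
These objects form a globally clustered distributional analogy-based expectation equilibrium (CD-ABEE) if, for each $i$ and almost every subject $t$, (i) the partition $k_i(t,\cdot)$ is globally clustered with respect to $x_j$, and (ii) for almost every $\omega$, $\sigma_i(t,\omega)$ is a best-response in $\omega$ to the belief of the class containing $\omega$.
\end{definition}

With finitely many games and actions, pooling the subjects who share a partition gives the definition of Jehiel and Weber.\footnote{They also consider local clustering, which only asks that each game be assigned to a nearest belief. For their divergences global clustering implies local clustering, so our existence results cover both notions. Our nonexistence result concerns global clustering.}

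\subsection{Existence and nonexistence}

Our first result shows that finiteness of $\Omega$ cannot simply be dropped.

\begin{theorem}\label{non}
On $[0,1]$ with Lebesgue measure there is a finite-action environment, with bounded payoffs and the squared Euclidean distance, that has no CD-ABEE. In it, player 1 has two actions and $K_2=3$.
\end{theorem}

The construction works as follows. The optimal partitions of player 1 are nested, so his subjects can be ranked. Each relevant game then has a \emph{position}, namely the rank at which it changes class. Player 2 has a spare class, with which she would detect any variation in player 1's behavior across these games, and her reaction rules such variation out. This gives one equation for the position of each game. One family of equations describes an irrational rotation and forces a continuum of partitions. The remaining equations use this continuum to control a family of games indexed by $\theta\in(0,1)$. If the positions in this family are not uniformly distributed, they oscillate so fast in $\theta$ that they are closer to uniform than was supposed. If they are uniformly distributed, some set of values of $\theta$ fills exactly half of every interval. Both cases are absurd.

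The last obstruction disappears if games can be split. The \emph{public-signal extension} of an environment is the environment on $\Omega\times[0,1]$, with the product measure, in which payoffs ignore the second coordinate. Partitions and strategies may depend on it.

\begin{proposition}\label{signal}
The public-signal extension of every environment has a CD-ABEE.
\end{proposition}

An atomless probability space is \emph{saturated} if its restriction to no set of positive probability is countably generated modulo null sets. Recall that every probability space consists of countably many atoms and an atomless part. Our main result is:

\begin{theorem}\label{main}
The following properties of $(\Omega,\mathcal F,p)$ are equivalent.
\begin{enumerate}
\item[(i)] Every environment on $\Omega$ has a CD-ABEE.
\item[(ii)] Every finite-action environment on $\Omega$ with bounded payoffs and the squared Euclidean distance has a CD-ABEE.
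\item[(iii)] The atomless part of $\Omega$ is null or saturated.
\end{enumerate}
\end{theorem}

Finite spaces satisfy (iii), so Theorem \ref{main} contains the theorem of Jehiel and Weber. In contrast with games with a continuum of players, restricting attention to finitely many actions does not enlarge the class of spaces on which existence is guaranteed.

\section{Applications}

\subsection{Linear best-replies}

Jehiel and Weber (2025, Section 3.3) study games in which the best-reply to a mean action $b\in\mathbb R$ is
\[
A+\omega B+\omega Cb,\qquad 0<C<1.
\]
Here $\omega$ has a density on $[-1,0]$ (strategic substitutes) or on $[0,1]$ (strategic complements). Both players use $K$ classes and the squared distance between mean actions. With substitutes, they show that symmetric interval partitions fail, and they leave distributional equilibria on the continuum open. Although the space of games is not saturated, no public signal is needed.

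\begin{proposition}\label{linear}
With either strategic substitutes or strategic complements, a symmetric CD-ABEE exists for every $K$ and every density.
\end{proposition}

The proof constructs an equilibrium of the public-signal extension in which behavior turns out not to depend on the signal.

\subsection{How much heterogeneity is needed?}

The examples of Jehiel and Weber with three games have equilibria in which a role uses two partitions. One might hope for a general bound that depends only on the numbers of actions and classes. There is none.

\begin{proposition}\label{many}
In every CD-ABEE of the public-signal extension of the environment of Theorem \ref{non}, player 1 uses uncountably many partitions. Moreover, with the same action sets, numbers of classes and distance, there is for every $n$ a finite environment in which every CD-ABEE uses more than $n$ partitions of player 1.
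\end{proposition}

\section{Conclusion}

Clustered equilibria are guaranteed to exist exactly when the space of games is atomic, saturated, or a mixture of the two. On the intervals used in applications, existence requires either additional structure, as with linear best-replies, or a public signal. Our existence results cover the Kullback-Leibler divergence, but the counterexample uses Euclidean geometry. We have not determined whether a finite-action counterexample also exists for the Kullback-Leibler divergence.

\section*{Appendix}

We begin with a known fact from quantization theory (see Graf and Luschgy, 2000, Section 4).

\begin{lemma}\label{ties}
Let $h_i=\Vert\cdot\Vert^2$. In a globally clustered partition, behavior in almost every game is strictly closer to the belief of its own class than to any different belief of the partition.
\end{lemma}

\noindent\textbf{Proof.} Move some games to classes whose beliefs are at least as close, and recompute the means. The error cannot rise. It falls if the distance falls on a non-null set or if the mean of a non-null class changes. Hence almost every game is assigned to a nearest belief. Suppose a non-null set of games with belief $b$ is equidistant from $b$ and $b'\neq b$. Its mean lies on the bisecting hyperplane, so it differs from $b'$. Moving the set to a class with belief $b'$ changes the mean of that class, a contradiction. \textbf{Q.E.D.}

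\bigskip\noindent\textbf{Proof of Proposition \ref{signal} and of (iii)$\Rightarrow$(i) in Theorem \ref{main}.}

\step{Step 1: Finitely many games.} Let $\Omega$ be finite with $p>0$. For $x_j\in X_j^\Omega$, let $\Psi_i(x_j)$ be the set of convex combinations $\sum_P\lambda_P\sigma_P$, where $P$ ranges over the globally clustered partitions and $\sigma_P\in X_i^\Omega$ best-responds to the beliefs of $P$. There are finitely many partitions, and their beliefs and errors are continuous in $x_j$. Hence $\Psi_i$ has a closed graph and nonempty convex values. By the Fan-Glicksberg theorem there is $x$ with $x_i\in\Psi_i(x_j)$ for both players, which is a CD-ABEE.

\step{Step 2: Fractional partitions.} Fix $i$. Minimizing (\ref{err}) amounts to maximizing the \emph{value} $\sum_\alpha p(\alpha)h_i(\beta(\alpha))$. For a law $\mu$ on $X_j$ and a Borel map $\phi$ from $X_j$ to the unit simplex of $\mathbb R^{K_i}$, put
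\[
P_l=\int\phi_l\,d\mu,\qquad Z_l=\int y\,\phi_l(y)\,d\mu(y),\qquad V(\phi,\mu)=\sum_lP_l\,h_i(Z_l/P_l),
\]
where terms with $P_l=0$ vanish. Each term is continuous and convex in $(Z_l,P_l)$. On any space on which $x_j$ has law $\mu$, a partition $(\alpha_l)$ has value $V(\phi,\mu)$, with $\phi_l(x_j)=p(\alpha_l\mid x_j)$. On a finite space, convexity implies that a globally clustered partition has value at least $V(\phi,\mu)$ for every $\phi$.

We claim that if $\phi$ maximizes $V(\cdot,\mu)$, then for $\mu$-almost every $y$ all classes $l$ with $\phi_l(y)>0$ have the same mean $Z_l/P_l$. Suppose $l\neq m$ and $\varphi=\frac12\min(\phi_l,\phi_m)$ has positive integral. Transferring $\pm\varphi$ from $l$ to $m$ gives two maps with midpoint $\phi$, in both of which $l$ and $m$ have positive mass. By maximality, the convexity inequality is an equality for each class. Since $h_i$ is strictly convex, each of the two classes has the same mean under both transfers. Both means therefore equal $\int y\varphi\,d\mu/\int\varphi\,d\mu$, which proves the claim.

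\step{Step 3: Passing to the limit.} Let $\xi(\omega)$ record the two payoff functions, as elements of $C(X_1\times X_2)$, and the index of the atom containing $\omega$, with index $0$ on the atomless part. This is a measurable map into a Polish space. Choose simple maps $\xi_n\to\xi$ with values in $\xi(\Omega)$. Take any CD-ABEE of the finite environment whose games are the non-null values of $\xi_n$, and view its aggregate behavior $x^n$ as a function on $\Omega$. Along a subsequence, $x^n$ converges on every atom.

Define the \emph{type} of a subject in role $i$ as $\tau=(\gamma,b)$. Here $\gamma$ is the joint law, across games, of $x^n_j$ and her class index, and $b\in X_j^{K_i}$ lists her beliefs (arbitrary for null classes). Types lie in a compact metric space. Draw a game and a subject independently, and record $\xi_n$, $x^n$, her type, her class and her behavior. The laws of these vectors are tight, so along a further subsequence they converge for both players. Let $(\xi,x,\tau,k,a)$ have the limit law for player $i$, and let $\mu$ be the law of $x_j$. The law of $(\xi,x)$ is the same for both players. The following hold, almost surely where relevant.
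\begin{enumerate}
\item[(a)] $\tau$ is independent of $(\xi,x)$, and the law of $(x_j,k)$ given $\tau$ is $\gamma$.
\item[(b)] $b_l$ is the $\gamma$-mean of $x_j$ on $\{k=l\}$ whenever $\gamma(k=l)>0$, and $\sum_l\gamma(k=l)h_i(b_l)\geq V(\phi,\mu)$ for every continuous $\phi$.
\item[(c)] $a$ is a best-response to $b_k$ for the payoffs recorded in $\xi$, and $E[a\mid\xi,x]=x_i$.
\end{enumerate}
Indeed, (a) and the second part of (c) are identities between expectations of bounded continuous functions, and they hold for each $n$. The first part of (c) is a closed condition. For (b), every type in the support of the limit is a limit of types in the supports of the approximations, and $V(\phi,\cdot)$ is weakly continuous when $\phi$ is continuous.

Continuous maps into the simplex are dense, in $L^1(\mu)$, among Borel ones. So (b) holds for all Borel $\phi$. By (a), the first marginal of $\gamma$ is $\mu$, and hence $\phi_l(y)=\gamma(k=l\mid x_j=y)$ maximizes $V(\cdot,\mu)$. By Step 2, $b_k$ is degenerate conditionally on $(\tau,x_j)$. Thus $b_k=f_i(\tau,x_j)$ almost surely for a Borel map $f_i$. Let
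\[
\sigma_i(\tau,\xi,x)=E[a\mid\tau,\xi,x].
\]
Best-response sets are closed and convex, so $\sigma_i$ is almost surely a best-response to $f_i(\tau,x_j)$. By (a) and (c), its average over $\tau$ is $x_i$.

\step{Step 4: Realizing the limit.} Suppose the space of games carries a map $x$ such that $(\xi,x)$ has the limit law. Take the types as subjects. Let type $\tau$ partition the games by the value of $f_i(\tau,x_j(\omega))$, giving each class the least index $l$ with that value of $b_l$, and let her play $\sigma_i(\tau,\xi(\omega),x(\omega))$. By (b), her beliefs are the values of $f_i$, and no partition has a higher value than hers. By Step 3 this is a CD-ABEE with aggregate behavior $x$.

On $\Omega\times[0,1]$ we obtain such an $x$ by using the second coordinate to draw from the conditional law of $x$ given $\xi$. This proves Proposition \ref{signal}.

Now assume (iii). On each atom, let $x$ be the limit of $x^n$. On the atomless part, use the following property of saturated spaces (Hoover and Keisler, 1984; Keisler and Sun, 2009, Fact 2.5): for every law on a product of two Polish spaces and every random element $\xi$ distributed as its first marginal, there is a random element $x$ such that $(\xi,x)$ has that law. Applied to the limit law conditional on index $0$, it completes the construction. \textbf{Q.E.D.}

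\bigskip\noindent\textbf{Proof of Theorem \ref{non} and end of the proof of Theorem \ref{main}.}

\smallskip
Clearly (i) implies (ii). It remains to construct an environment without CD-ABEE on any space containing a non-null set $S$ that is atomless and countably generated modulo null sets. By the isomorphism theorem for measure algebras (Halmos, 1950, \S41), every non-null subset of $S$ carries a uniform random variable that generates its $\sigma$-algebra modulo null sets. Throughout, statements about games, subjects and ranks hold almost everywhere. Fix an irrational number $L>10$.

\step{Step 1: Actions and games.} Let $G$ be a finite set of \emph{labels}, listed in Step 4. One label, $*$, is \emph{special}, and the others are \emph{ordinary}. Player 1 has the actions $0$ and $1$. Player 2 has two actions $e_g,a_g$ for each $g\in G$ and further actions $o_1,\dots,o_{15}$. We identify actions with vertices of the simplex. Set $K_1=|G|+1$ and $K_2=3$.

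In an \emph{anchor} game, action $0$ is strictly dominant for player 1 and a specified action is strictly dominant for player 2. For a small $\kappa>0$, place in $S$ anchors of probability $100\kappa$ for each $e_g$, $\kappa/4$ for $a_*$, and $\kappa/20$ for each $o_l$. We call $a_*,o_1,\dots,o_{15}$ the \emph{fillers}. Their anchors have total probability $\kappa$ and mean $b^0$, with $\Vert b^0\Vert^2=1/10$.

We also place in $S$ finitely many families of \emph{light} games. Each family has a label and a weight, and its probability is $\eta$ times its weight, for a small $\eta>0$. The families with label $*$ have total weight $3$. In a light game with label $g$, all actions of player 2 except $e_g$ and $a_g$ are strictly dominated, so that
\[
x_2(\omega)=y(\omega)e_g+(1-y(\omega))a_g .
\]
All remaining games of $\Omega$ are further anchors for $e_*$.

\step{Step 2: The partitions of player 1.}

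\begin{lemma}\label{chain}
For $\eta$ small enough, the following hold whatever the function $y$.

(a) A globally clustered partition of player 1 has, for each $g$, a class containing the anchors for $e_g$, called tip $g$, and one more class containing the filler anchors, called the base. A light game with label $g$ lies in tip $g$ or in the base. It lies in the tip if $y\geq0.6$ and in the base if $y\leq0.4$.

(b) Let $U$ consist of the ordinary light games in the base and the special light games in tip $*$. The sets $U$ of any two globally clustered partitions are nested.
\end{lemma}

\noindent\textbf{Proof.} (a) First let $\eta=0$. Isolating each $e_g$ and pooling the fillers gives the error $0.9\kappa$. By Lemma \ref{ties}, an optimal partition does not split the anchors of a vertex between different beliefs. Pooling two of the $e_g$ costs at least $100\kappa$, and an unused class could be used profitably. So the $e_g$ lie in different classes, and the last class contains only fillers.

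A filler is at squared distance at least $2(100/101)^2>1.9$ from the mean of a class containing some $e_g$. If the last class contained only one filler, the others would cost more than $1.9\cdot\frac34\kappa>0.9\kappa$. So it contains at least two, its mean has squared norm at most $5/6$, and every filler is within squared distance $11/6<1.9$ of that mean. Hence it contains all fillers.

Thus, at $\eta=0$, the function $b\mapsto\int\min_l\Vert x_2-b_l\Vert^2dp$ has the unique minimizer $((e_g)_g,b^0)$, up to order. For $\eta>0$ this function changes by $O(\eta)$, uniformly in $b$ and $y$, and the beliefs of a globally clustered partition minimize it. By compactness these beliefs tend to $((e_g)_g,b^0)$ as $\eta\to0$, uniformly in $y$.

Every point of the segment from $a_g$ to $e_g$ is strictly closer to $b^0$ than to any $e_{g'}$ with $g'\neq g$. The difference between its squared distances to $e_g$ and to $b^0$ is affine and strictly decreasing in $y$. It vanishes at $y=0.45$ for ordinary labels and at $y=0.56$ for the special label. Now (a) follows from Lemma \ref{ties}.

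(b) We use strict supermodularity, in the manner of Topkis (1978). Suppose $R=U\setminus U'$ and $R'=U'\setminus U$ are both non-null. Consider the fractional partition in which $U\cap U'$, a fraction $s$ of each game in $R$, and a fraction $s'$ of each game in $R'$ are treated as members of $U$, and the remaining light mass is treated as outside $U$. Let $V(s,s')$ be its value, the sum over classes of $\Vert Z\Vert^2/P$. Differentiation gives
\[
\frac{\partial^2V}{\partial s\,\partial s'}=2\int_R\int_{R'}\pm\left[\frac{\langle x-b_{\rm base},x'-b_{\rm base}\rangle}{P_{\rm base}}+1_{\{g=g'\}}\frac{\langle x-b_g,x'-b_g\rangle}{P_g}\right]dp\,dp .
\]
Here $x,x'$ and $g,g'$ are the behaviors of player 2 and the labels in the two games, and $b$ and $P$ denote the current means and masses of the classes. The sign is negative exactly when one label is special and the other ordinary.

Games in $R\cup R'$ are classified differently by two optimal partitions, so their values of $y$ tend uniformly to the thresholds just computed. For equal labels, both inner products thus tend to positive squared norms. For distinct ordinary labels, the first tends to $0.1$. For an ordinary label and the special one, it tends to $0.1-0.44/4<0$. The integrand is therefore positive for small $\eta$. Hence $V(1,1)+V(0,0)>V(1,0)+V(0,1)$, although the last two values are maximal. \textbf{Q.E.D.}

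\step{Step 3: Ranks, positions and tests.} Fix such an $\eta$, and suppose a CD-ABEE exists. Give each subject of player 1 a \emph{rank} $z$, uniformly distributed on $(0,L)$, such that $p(U)$ is nondecreasing in $z$. Ties can be broken by multiplying the space of subjects by $[0,1]$. By Lemma \ref{chain}(b) and Fubini's theorem, the subjects whose set $U$ contains a given light game form an upper set of ranks. So each light game has a \emph{position} $r(\omega)\in[0,L]$ such that
\begin{center}
an ordinary game is in the base iff $z>r$, \quad a special game is in the base iff $z<r$.
\end{center}
Let $Y_g(z)$ be $1/\eta$ times the probability of the light games with label $g$ and $r<z$. We use the same notation for a single family. The base of a subject of rank $z$ contains light games of mass $\eta Y_g(z)$ for each ordinary $g$, and of mass $\eta(3-Y_*(z))$ for the special label.

We specify payoffs in a light game through a \emph{test}, that is, an affine expression $\bar w+\sum_gw_gY_g$. Action $0$ gives player 1 zero. Action $1$ gives him $w_g$ against $e_g$ and $a_g$ for ordinary $g$, gives him $-w_*$ against $e_*$ and $a_*$, and gives him $v$ against each $o_l$, where
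\[
\tfrac34\kappa v-(\tfrac14\kappa+3\eta)w_*=\eta\bar w .
\]
The expected payoff of action $1$ in the base is then $\eta/P_{\rm base}$ times the test. So, when the game is in his base, a subject of rank $z$ plays $1$ if the test is positive at $z$ and $0$ if it is negative.

In all our tests, the coefficient of the game's own label is nonzero. When the game is in its tip, the subject therefore has a unique best action, which we call the \emph{tip action}. It is $1$ if $w_g>0$ for an ordinary game with label $g$, or if $w_*<0$ for a special game. Otherwise it is $0$.

Player 2 receives $0$ from $a_g$ and $-2$ from her dominated actions. Against action $a\in\{0,1\}$, she receives from $e_g$ the payoff $a-1/L$ if the tip action is $0$, and $1/L-a$ if it is $1$.

\step{Step 4: The families.} Family $\f N$ has weight $L-1$, and all others have weight $1$. The constant $W$ is chosen below. The first families are as follows.
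\[
\begin{array}{llll}
\text{family}&\text{label}&\text{parameter}&\text{test}\\\hline
\f M_0&0&&Y_0-2\\
\f M_1&1&&2-Y_1\\
\f M_2&2&&5-3Y_0-3Y_1-Y_2\\
\f N&\f N&\theta\text{ uniform on }(1,L)&\theta-Y_{\f N}+1_{\{\theta>L-1\}}(2-Y_*)+W(1-Y_0)\\
\f T&*&\theta\text{ uniform on }(0,1)&\theta-Y_{\f N}-Y_*-WY_0\\
\f E&\f E&\theta-1\text{ has law }\nu_{\f E}&\theta-Y_{\f N}+(1-Y_{\f E})+W(1-Y_0)
\end{array}
\]
There are finitely many families $\f E$, each with its own label. Each law $\nu_{\f E}$ is carried by a subinterval of $[1,7]$ of length $1/2$ and is specified below.

For the last four families, put
\[
I=[1.98,2.02],\quad J_1=[5.05,5.15],\quad J_2=[5.35,5.45],\quad Q^0(\theta)=2+\frac{2\theta-1}{100}.
\]
Let $F$ be the distribution function equal to $8(z-5)^2$ on $[5,5.25]$ and to $1-8(5.5-z)^2$ on $[5.25,5.5]$. Let $\chi(v)=\frac14v^2\sin(1/v)$, with $\chi(0)=0$. Since $|\chi'|\leq3/4$ on $[-1,1]$, the map $v\mapsto v-\chi(v)$ has an increasing inverse $\zeta$, defined at least on $[-3/4,3/4]$.

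Each of these families has a parameter $\theta$ uniform on $(0,1)$. \emph{On family $\f A$ we choose $\theta$ so that it generates the $\sigma$-algebra modulo null sets.} Family $\f D$ has two more parameters, independent of each other and of $\theta$: a fair sign $\varepsilon$ and a variable $u$ with distribution $F$. Put $s=u-0.98-\varepsilon(Q^0(\theta)-2)\in[4.01,4.53]$.

Each test is the sum of a linear part, a function $\psi(z)$, and a guard. The guard is $W(1-Y_0)$ for $\f A$ and $\f C$, and $W(Y_1+Y_2)$ for $\f B$ and $\f D$. The other terms are given below, with $\psi=-10$ wherever no value is listed.
\[
\begin{array}{lllll}
\text{family}&\text{label}&\text{linear part}&\psi(z)&\text{for }z\text{ in}\\\hline
\f A&\f A&Y_{\f C}-Y_{\f A}+\theta Y_*&10&(0,1.98)\cup(2.02,2.9)\\
&&&|z-2|-\theta/100&I\\
&&&5.1+\theta/100-z-\theta(1+F(z))&J_1\\
&&&\zeta(5.4-z)-\theta(1+F(z))&J_2\\\hline
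\f B&*&Y_{\f A}+Y_*&-\theta&I\\
&&&10&(2.02,L)\\\hline
\f C&\f C&-Y_{\f C}-Y_*&10&(0,2.98)\\
&&&\theta+1&I+1\\\hline
\f D&*&\varepsilon Y_{\f A}+Y_*&-\varepsilon\theta&I\\
&&&z-s-\varepsilon-1&[4,4.6]\\
&&&10&(4.6,L)
\end{array}
\]

A test may not refer to $z$ directly, so $\psi$ is shorthand. Each $\psi$ is a linear combination, with bounded coefficients depending on the parameters, of finitely many fixed functions of $z$. These have bounded variation and are constant on $(0,1.9)$ and on $(6,L)$. By the Jordan decomposition, each is, off a countable set, a constant plus a linear combination of finitely many distribution functions of laws carried by subintervals of $[1,7]$ of length $1/2$. We take these laws as the $\nu_{\f E}$. In the actual test, the distribution function of $\nu_{\f E}$ is replaced by $Y_{\f E}$. Step 7 shows that the two agree in equilibrium. The list of labels does not depend on $\kappa$ or $\eta$.

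Choose $W$ larger than the absolute value of the sum of the other terms in any test, for all possible values of the $Y_g$. The tip action is $1$ in $\f M_0$ and $\f T$, and $0$ in all other families. Moreover:
\begin{equation}\label{guard}
\begin{array}{l}
\text{the tests of $\f M_2,\f N,\f E,\f A,\f C$ are positive whenever $Y_0=0$;}\\
\text{the tests of $\f B,\f D$ are positive whenever $Y_1=1$ or $Y_2=1$;}\\
\text{the test of $\f T$ is negative whenever $Y_0=1$.}
\end{array}
\end{equation}

\step{Step 5: Action $1$ has probability $1/L$ in every light game.} Let $q(\omega)$ be the aggregate probability of action $1$. It equals $0$ on anchors, $r/L$ on $\f M_0$, and $1-r/L$ on $\f M_1$. Suppose the assertion is false, and let $m$ be the mean of $q$ over the light games. By Lemma \ref{ties}, the belief of each subject of player 2 is a nondecreasing step function of $q$, with jumps only at values of probability zero.

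Suppose first that $m<1/L$. Let $\underline q$ be the essential infimum of $q$ over the light games, and consider the non-null band of light games with $q<\underline q+\delta$. For each subject, the belief is constant on the band when $\delta$ is small. The games with that belief form a lower set of the light games in the order of $q$, possibly together with the anchors. So the belief is at most $m$. Fix $\delta$, with $\underline q+\delta<1$, such that at least nine tenths of the subjects hold a belief below $1/L$ throughout the band.

By player 2's payoffs and Lemma \ref{chain}(a), a game in the band is then always in its tip if its tip action is $1$, and always in the base otherwise. In the first case $q=1$, and the same is true of a game of $\f M_1$ in the second. So the band contains no games of $\f M_0$, $\f M_1$ or $\f T$. It follows that each of the sets of ranks $\{Y_0=0\}$ and $\{Y_1=1\}$ has length at least $L(\underline q+\delta)$. By (\ref{guard}), every game in the band has $q\geq\underline q+\delta$, a contradiction.

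Suppose next that $m\geq1/L$. We claim that the highest belief of every subject exceeds $1/L$. If $q$ is constant on the light games, the optimal error is zero and this belief is $m>1/L$. Otherwise, the games with the highest belief cannot include all light games: there would be at most two distinct beliefs, and a third class would reduce the error. They thus form a proper upper set of the light games, whose mean exceeds $m$.

Let $\overline q$ be the essential supremum of $q$. As before, for some $\delta\in(0,\overline q)$, nine tenths of the subjects hold a belief above $1/L$ throughout the band $\{q>\overline q-\delta\}$. A game in this band is always in its tip if its tip action is $0$, and always in the base otherwise. This gives $q=0$ unless the game belongs to $\f T$. In particular, $q\leq\overline q-\delta$ on $\f M_0$, so $\{Y_0<1\}$ has length at most $L(\overline q-\delta)$. By (\ref{guard}), the games of $\f T$ in the band have $q\leq\overline q-\delta$ too, a contradiction.

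We have obtained the equation that determines positions:
\begin{equation}\label{length}
\begin{array}{l}
\text{the ranks at which a light game is in the base and its tip action is not}\\
\text{played have total length $1$ if the tip action is $0$, and $L-1$ if it is $1$.}
\end{array}
\end{equation}
Ranks at which subjects randomize are counted proportionally.

\step{Step 6: An irrational rotation.} By (\ref{length}), the positions of $\f M_0$ and $\f M_1$ are $1$ and $L-1$. The test of $\f M_2$ is then positive below $L-1$ and negative above, so its position is $L-2$. By (\ref{guard}) and (\ref{length}), positions lie in $[1,L-1]$ for $\f B$ and $\f D$, in $[0,L-1]$ for $\f N$, and in $[L-1,L]$ for $\f T$.

Put $Y=Y_{\f N}+Y_{\f T}$. This is the distribution function of a measure of mass $L$. Let $H:(0,L)\to[0,L]$ be its quantile function. For $z>1$, the test of $\f N$ has the sign of $\theta-Y(z)$. Indeed, if $z$ and $\theta$ are on the same side of $L-1$, the two expressions are equal. If $z<L-1<\theta$ both are positive, and if $\theta<L-1<z$ both are negative. For $z<1$, the test of $\f T$ equals $\theta-Y(z)$. Together with (\ref{guard}) and (\ref{length}), this gives
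\[
r(\theta)=\min\{H(\theta),1\}+L-1\quad(\theta<1),\qquad r(\theta)=\max\{H(\theta),1\}-1\quad(\theta>1).
\]
Both $r$ and $H$ carry Lebesgue measure on $(0,L)$ to $dY$, so they have the same integral. This reads
\[
\int_0^1(H-1)^+\,d\theta=\int_1^L(1-H)^+\,d\theta .
\]
As $H$ is nondecreasing, at most one side is positive. Hence both vanish, and $r=H-1$ modulo $L$. The image of $dY$ on the circle $\mathbb R/L\mathbb Z$ is thus invariant under rotation by $1$. Since $L$ is irrational, it is Lebesgue measure. We conclude that
\begin{equation}\label{unif}
Y_{\f N}(z)=\min\{z,L-1\}.
\end{equation}

\step{Step 7: The families $\f E$.} Let $\bar r$ and $\bar\theta$ be the essential suprema of $r$ and $\theta$ in such a family. By (\ref{unif}), the test is positive for $z<\theta$ and negative for $z>\max\{\theta,\bar r\}$. So (\ref{length}) gives
\[
\theta-1\leq r\leq\max\{\theta,\bar r\}-1 .
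\]
Taking suprema yields $\bar r\leq\bar\theta-1<\theta$, and therefore $r=\theta-1$. Thus $Y_{\f E}$ is the distribution function of $\nu_{\f E}$, and the tests of $\f A,\f B,\f C,\f D$ are as displayed in the table.

\step{Step 8: The families $\f B$, $\f C$ and $\f D$.} The linear parts are at most $5$ in absolute value. The values $\psi=\pm10$ and (\ref{length}) therefore confine positions to $[0,2.9]$ for $\f A$, to $I+1$ for $\f B$, to $I$ for $\f C$, and to $[4.96,5.6]$ for $\f D$. Consequently $Y_*$ equals $0$ on $I$, $Y_{\f B}$ on $I+1$, $1$ on $[4,4.6]$, and $1+Y_{\f D}$ on $J_1\cup J_2$.

Let $Q$ be the quantile function of the positions of $\f A$, truncated to $I$. On $I$, the test of $\f B$ is $Y_{\f A}-\theta$, so its position is $Q(\theta)+1$. On $I+1$, the test of $\f C$ is $\theta-Y_{\f B}$, so its position is $Q(\theta)$. Hence
\begin{equation}\label{copy}
Y_{\f C}=Y_{\f A}\quad\text{on }I\cup J_1\cup J_2 .
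\end{equation}

The test of $\f D$ is positive on a part of $I$ of length $0.02-\varepsilon(Q(\theta)-2)$ and negative on the rest of $I$. On $[4,4.6]$ it equals $z-s$. Its position is therefore $u+\varepsilon(Q(\theta)-Q^0(\theta))$. Put
\[
\rho=8\int_0^1(Q-Q^0)^2\,d\theta .
\]
Since $|Q-Q^0|\leq0.03$, we have $\rho<0.01$. The function $F$ is quadratic on the $0.03$-neighborhood of each of $J_1$ and $J_2$. Averaging over $\varepsilon$ and $\theta$ gives
\begin{equation}\label{rho}
Y_{\f D}=F+\rho\ \text{ on }J_1,\qquad Y_{\f D}=F-\rho\ \text{ on }J_2 .
\end{equation}

\step{Step 9: The contradiction.} By (\ref{copy}) and (\ref{rho}), the test of $\f A$ equals $|z-2|-\theta/100$ on $I$, $5.1+\theta/100+\theta\rho-z$ on $J_1$, and $\zeta(5.4-z)-\theta\rho$ on $J_2$. It is thus positive on
\[
\begin{aligned}
&\bigl(0,\,2-\tfrac{\theta}{100}\bigr)\ \cup\ \bigl(2+\tfrac{\theta}{100},\,2.9\bigr)\\
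&\qquad\cup\ \bigl(5.05,\,5.1+\tfrac{\theta}{100}+\theta\rho\bigr)\ \cup\ \bigl(5.35,\,5.4-\theta\rho+\chi(\theta\rho)\bigr)
\end{aligned}
\]
and negative elsewhere. The last three intervals have total length $1+\chi(\theta\rho)$.

Suppose $\rho>0$, and let $\varsigma(\theta)$ be the sign of $\sin(1/(\theta\rho))$. By (\ref{length}),
\[
r=2+\varsigma(\theta)\,\theta/100+\chi(\theta\rho)\in I .
\]
For $0<t\leq1$, the second mean value theorem gives
\[
\left|\int_t^1\varsigma\,d\theta\right|=\frac1\rho\left|\int_{1/\rho}^{1/(\rho t)}\frac{\operatorname{sign}(\sin v)}{v^2}\,dv\right|\leq\pi\rho .
\]
So the distribution function of $\varsigma(\theta)\theta$ is within $\pi\rho/2$ of the uniform one on $[-1,1]$, and their quantile functions are within $\pi\rho$ of each other. Therefore $|Q-Q^0|\leq\pi\rho/100+\rho^2/4\leq\rho$. This gives $\rho\leq8\rho^2<\rho$, which is impossible.

Suppose $\rho=0$. Then (\ref{length}) gives $|r-2|\leq\theta/100$, and $Q=Q^0$ says that $r$ is uniform on $[1.99,2.01]$. Both $|r-2|$ and $\theta/100$ have mean $1/200$, so $r=2\pm\theta/100$. Since $\theta$ generates the $\sigma$-algebra on $\f A$, the games with the plus sign are those with $\theta\in\Theta$, for some Borel set $\Theta$. Uniformity of $r$ means that $\Theta\cap(0,t)$ has measure $t/2$ for every $t\in(0,1)$. Differentiating gives $1_\Theta=1/2$ almost everywhere, which is again impossible. \textbf{Q.E.D.}

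\bigskip\noindent\textbf{Proof of Proposition \ref{linear}.}

\smallskip
Let $R=(|A|+|B|)/(1-C)$. The interval $X=[-R,R]$ contains the best-replies to all its points, so it suffices to find an equilibrium with behaviors in $X$ and payoffs $-(x_i-A-\omega B-\omega Cx_j)^2$. Follow the proof of Proposition \ref{signal}, including $\omega$ in $\xi$ and taking symmetric fixed points $x\in\Psi(x)$ in Step 1. By Step 4 of that proof, it suffices to show that $x$ is a function of $\omega$ under the limit law.

Consider substitutes. By Lemma \ref{ties}, applied in the public-signal extension, each type holds the belief nearest to $x$ among those of her non-null classes. So the average belief is almost surely $\bar f(x)$ for a nondecreasing function $\bar f$, and
\[
x-\omega C\bar f(x)=A+\omega B .
\]
As $\omega\leq0$, the left side is strictly increasing in $x$. Hence $\omega$ determines $x$.

Consider complements. Changing the signs of $A$, $B$ and the actions if necessary, assume $B+AC\geq0$, and take $X=[A,R]$. Best-replies stay in $X$ and are nondecreasing in $\omega$ and in the belief. By Lemma \ref{ties}, $\Psi$ maps nondecreasing profiles to sets of nondecreasing profiles, so the finite fixed points can be chosen nondecreasing. Any two points in the support of the limit law then satisfy $(\omega-\omega')(x-x')\geq0$. Thus $\omega$ determines $x$ outside a countable set of games, which is null. \textbf{Q.E.D.}

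\bigskip\noindent\textbf{Proof of Proposition \ref{many}.}

\smallskip
The proof of Theorem \ref{non} uses countable generation only in its last paragraph, so (\ref{unif}) holds in every CD-ABEE of the public-signal extension. The base of a subject of rank $z<L-1$ therefore contains a mass $\eta z$ of games of $\f N$. No countable set of partitions can account for almost all subjects.

Now suppose that, for some $n$, every finite environment with these action sets, numbers of classes and distance had a CD-ABEE with at most $n$ partitions of player 1. Use such equilibria in Step 3 of the proof of Proposition \ref{signal}, with one type for each partition. The limit law of player 1's type is carried by at most $n$ points. This yields a CD-ABEE of the extension with at most $n$ partitions of player 1, a contradiction. \textbf{Q.E.D.}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
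\item Banerjee, A., S. Merugu, I. Dhillon and J. Ghosh (2005), ``Clustering with Bregman divergences,'' \emph{Journal of Machine Learning Research} 6, 1705--1749.
\item Graf, S. and H. Luschgy (2000), \emph{Foundations of Quantization for Probability Distributions}, Lecture Notes in Mathematics 1730, Springer.
\item Halmos, P. (1950), \emph{Measure Theory}, Van Nostrand.
\item Harris, C., P. Reny and A. Robson (1995), ``The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization,'' \emph{Econometrica} 63, 507--544.
\item He, W. and Y. Sun (2013), ``The necessity of nowhere equivalence,'' arXiv:1307.7168.
\item Hoover, D. and H. J. Keisler (1984), ``Adapted probability distributions,'' \emph{Transactions of the American Mathematical Society} 286, 159--201.
\item Jehiel, P. (2005), ``Analogy-based expectation equilibrium,'' \emph{Journal of Economic Theory} 123, 81--104.
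\item Jehiel, P. and G. Weber (2025), ``Endogenous clustering and analogy-based expectation equilibrium,'' \emph{Review of Economic Studies}, doi:10.1093/restud/rdaf054; arXiv:2505.13022.
\item Keisler, H. J. and Y. Sun (2009), ``Why saturated probability spaces are necessary,'' \emph{Advances in Mathematics} 221, 1584--1607.
\item Khan, M. A., K. Rath and Y. Sun (1997), ``On the existence of pure strategy equilibria in games with a continuum of players,'' \emph{Journal of Economic Theory} 76, 13--46.
\item Mas-Colell, A. (1984), ``On a theorem of Schmeidler,'' \emph{Journal of Mathematical Economics} 13, 201--206.
\item Rath, K., Y. Sun and S. Yamashige (1995), ``The nonexistence of symmetric equilibria in anonymous games with compact action spaces,'' \emph{Journal of Mathematical Economics} 24, 331--346.
\item Schmeidler, D. (1973), ``Equilibrium points of nonatomic games,'' \emph{Journal of Statistical Physics} 7, 295--300.
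\item Spiegler, R. (2025), ``Machine-learning to trust,'' arXiv:2507.10363.
\item Topkis, D. (1978), ``Minimizing a submodular function on a lattice,'' \emph{Operations Research} 26, 305--321.
\end{list}}

\end{document}
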